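\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\def\Aut{{\rm Aut}}
\def\Hom{{\rm Hom}}
\def\Cay{{\rm Cay}}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\rcover{\textsc{RegularCover}}

\title{Regular Covers of a Fixed Graph Can Be Recognized\\ in Quasipolynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is a \emph{regular cover} of a graph $H$ if $H\cong G/\Gamma$ for a semiregular group
$\Gamma$ of automorphisms of $G$. In 1991, Abello, Fellows and Stillwell asked whether recognizing the
regular covers of some fixed graph $H$ is {\sf NP}-hard. We show that the answer is negative unless
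all of {\sf NP} has quasipolynomial algorithms: for every $H$, the problem is solvable in time
$n^{O(\log n)}$. The same bound holds for recognizing Cayley graphs of bounded degree.

For inputs $G$ in any proper minor-closed class, we solve the problem in time $2^{O(r)}n^{O(1)}$, where
$r$ is the cycle rank of $H$. Fixed-parameter tractability was established for planar inputs by Fiala,
Klav\'{\i}k, Kratochv\'{\i}l and Nedela. Both of our algorithms enumerate covering groups, and for
general graphs the number of these groups cannot be reduced. We construct $5$-regular graphs, each
of which is a Cayley graph of $n^{\Omega(\log n)}$ pairwise non-isomorphic groups.
\end{abstract}

\section{Introduction}

A \emph{covering projection} maps a graph $G$ onto a graph $H$ and is bijective around every vertex. It
is \emph{regular} if its fibers are the orbits of a group of automorphisms acting without fixed
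vertices. Regular coverings are the usual way to build a large symmetric graph from a small one and a
group; Cayley graphs arise when the small graph has one vertex. This paper concerns the inverse
task of detecting that a given graph was built in this way.

\begin{center}
\fbox{\begin{tabular}{rl}
{\bf Problem:}&\rcover\\
{\bf Input:}&Connected graphs $G$ and $H$.\\
{\bf Question:}&Is $G$ a regular cover of $H$?
\end{tabular}}
\end{center}

Abello, Fellows and Stillwell~\cite{afs} asked whether there is a graph $H$ for which this problem is
{\sf NP}-hard when $H$ is fixed. Fiala, Klav\'{\i}k, Kratochv\'{\i}l and Nedela returned to the question
in~\cite{fkkn_algo}. Using their $3$-connected reduction~\cite{fkkn_struct}, they proved that for
planar $G$ the problem is solvable in time $2^{e/2}n^{O(1)}$, where $e$ is the number of edges of $H$.
Their method relies on the rigidity of $3$-connected planar graphs, and they point out
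in~\cite{fkkn_struct} that it meets an obstacle already on the torus and the projective plane.

\subsection{Our Results}

Throughout, $n$ is the size of $G$, and $k$ is the number of vertices of $G$ divided by the number of
vertices of $H$. By $r$ we denote the number of edges of $H$ outside a spanning tree plus the number
of half-edges of $H$. If $H$ has no half-edges, $r$ is its cycle rank. Logarithms are binary.

\heading{General Graphs.} Our main result needs no assumption on $G$.

\begin{theorem}\label{thm:main}
In time $n^{O(1)}k^{O(\min\{r\log k,\;r+\log^2k\})}$, one can compute a list of graphs such that $G$
regularly covers $H$ if and only if $G$ is isomorphic to a member of the list. For every fixed graph
$H$, the problem \rcover\ is solvable in time $n^{O(\log n)}$.
\end{theorem}

This answers the question of Abello et al., under a standard complexity assumption.

\begin{corollary}\label{cor:afs}
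If \rcover\ is {\sf NP}-hard for some fixed graph $H$, then every problem in {\sf NP} is solvable in
time $2^{O(\log^2 n)}$, and the Exponential Time Hypothesis is false.
\end{corollary}

\heading{Minor-closed Classes.} Next, we remove planarity from the fixed-parameter tractability result
of~\cite{fkkn_algo}. We also replace the parameter $e$ by the smaller parameter $r$.

\begin{theorem}\label{thm:minor}
For every $t\ge4$ there is a constant $c(t)$ such that \rcover\ is solvable in time
$2^{O(r\log t)}\,n^{c(t)}$ for graphs $G$ with no $K_t$-minor.
\end{theorem}

This covers the graphs embeddable in any fixed surface and the graphs of bounded treewidth. The
running time is polynomial whenever $r=O(\log n)$, however large $H$ is.

\heading{The Number of Covering Groups.} One might hope that the $n^{O(\log n)}$ candidates of
Theorem~\ref{thm:main} could be cut down to polynomially many by inspecting $G$. This is impossible,
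because a single graph can really have that many covering groups.

\begin{theorem}\label{thm:many}
For every $s\ge1$, there is a connected simple $5$-regular graph with $k=3s\cdot2^{4s}$ vertices which
is a Cayley graph of at least
$$2^{s^2}/k^3=k^{(1/16-o(1))\log k}$$
pairwise non-isomorphic groups. Each of these groups defines a regular covering onto the one-vertex
graph with two loops and one half-edge.
\end{theorem}

Up to the constant in the exponent, this matches the total number of $3$-generated groups of order at
most $k$; see Theorem~\ref{thm:lubotzky}.

\subsection{Algorithmic and Complexity Consequences}

\heading{Relations to General Covers.} Without regularity, testing whether $G$ covers a fixed simple
regular graph of degree at least three is {\sf NP}-complete; see~\cite{fk}. The authors
of~\cite{fkkn_struct} expected the group action to make the problem easier, and confirmed this for
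planar inputs. Theorem~\ref{thm:main} confirms it for all inputs.

\heading{Relations to Cayley Graphs.} Recognition of Cayley graphs is listed as unresolved
in~\cite{fkkn_struct,fkkn_algo}. Polynomial algorithms exist for special families of groups, most
notably the cyclic ones~\cite{ep}. We restrict the degree and leave the group arbitrary.

\begin{corollary}\label{cor:cayley}
Whether a connected simple $d$-regular graph is a Cayley graph can be decided in time
$n^{O(d\log n)}$.
\end{corollary}

The superpolynomial factor is needed only when $k$ is divisible by a high power of a prime.

\begin{corollary}\label{cor:exponent}
For every fixed $H$ and $\mu$, the problem \rcover\ is solvable in polynomial time for the inputs such
that $k$ is not divisible by $p^{\mu+1}$ for any prime $p$.
\end{corollary}

\subsection{The Approach and Earlier Work}

The algorithm of~\cite{fkkn_algo} starts from $G$ and descends to its quotients. We start from $H$,
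generate its relevant regular covers, and compare each of them with $G$. The difficulty is to generate
the covering groups quickly, since brute force over multiplication tables takes exponential time.

The ingredients come from several sources.
\begin{itemize}
\item The bound on the number of groups is due to Lubotzky~\cite{lubotzky}. It is a counting theorem,
and Section~\ref{sec:listing} supplies an algorithm of matching complexity.
\item Building groups or covers one chief factor at a time is a familiar technique in computational
work; see for example~\cite{mmp}. We add a worst-case analysis.
\item The contraction argument in Lemma~\ref{lem:contraction} is due to Babai~\cite{babai}, and the bound
on Schur multipliers to Lubotzky and Mann~\cite{lm}.
\item The graphs of Theorem~\ref{thm:many} use the sliding window of the Praeger--Xu graphs~\cite{px},
placed over a lamplighter group.
\end{itemize}

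\section{Definitions and Preliminaries}

\subsection{Model of Graph}

Following~\cite{fkkn_struct,mns}, a \emph{graph} consists of a finite set $V$ of vertices, a finite set
$D$ of darts, an incidence map $\iota:D\to V$, and an involution $\lambda:D\to D$. The orbits of
$\lambda$ of size two are \emph{edges}, and its fixed points are \emph{half-edges}. Loops and parallel
edges are allowed. The \emph{size} of the graph is $|V|+|D|$. Minors are taken in the underlying
simple graph.

A group $\Gamma\le\Aut(G)$ is \emph{semiregular} if only the identity fixes a vertex. The vertices and
darts of the \emph{quotient} $G/\Gamma$ are the orbits of $\Gamma$. An edge reversed by an element of
$\Gamma$ becomes a half-edge. We say that $G$ \emph{regularly covers} $H$ if $H\cong G/\Gamma$ for some
such $\Gamma$. When $H$ has no half-edges, this is the classical notion.

In a positive instance of \rcover, $k=|\Gamma|$ is an integer and $G$ has $k$ times as many darts as
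$H$. We reject all other instances at once. If $k=1$, the problem is a single isomorphism test. If
$k\ge 2$ and $r=0$, the answer is negative. So we assume that $k\ge2$ and $r\ge1$.

\subsection{Groups}

An \emph{$r$-marked group} is a finite group together with a generating $r$-tuple $(g_1,\dots,g_r)$.
Repetitions and identity elements are allowed. Two marked groups are \emph{equivalent} if some
isomorphism maps one tuple to the other.

We store a marked group as its labeled Cayley graph, with an arc $\gamma\to\gamma g_i$ of label $i$.
Numbering the elements by breadth-first search from the identity gives a canonical form. Hence
equivalence can be tested, and the multiplication table recovered, in polynomial time.

The \emph{rank} of a finite group is the least $\rho$ such that every subgroup can be generated by
$\rho$ elements. It does not increase in subgroups or quotients. A group of order $k$ has rank at most
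$\log k$. We use two published theorems.

\begin{theorem}[Lubotzky~\cite{lubotzky}]\label{thm:lubotzky}
There is an absolute constant $c$ such that the number of isomorphism types of groups of order $q$
which can be generated by $r$ elements is at most $q^{cr\log q}$.
\end{theorem}

A group of order $q$ has at most $q^r$ markings. Thus there are $q^{O(r\log q)}$ inequivalent
$r$-marked groups of order $q$.

\begin{theorem}[Lubotzky and Mann~\cite{lm}]\label{thm:lm}
The Schur multiplier $H_2(P,\Z)$ of a finite $p$-group $P$ of rank at most $\rho$ can be generated by
a number of elements bounded in terms of $\rho$ alone.
\end{theorem}

By the universal coefficient theorem, $\dim H^2(P,\F_p)$ is the sum of the minimum numbers of
generators of $P$ and of $H_2(P,\Z)$. So there is a function $\eta$ with
\begin{equation}\label{eq:eta}
\dim H^2(P,\F_p)\le\eta(\rho)\qquad\text{for every finite $p$-group $P$ of rank at most $\rho$.}
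\end{equation}

A minimal normal subgroup of a finite group is a direct power of a simple group. We need two standard
consequences of the classification of finite simple groups.
\begin{itemize}
\item At most two simple groups have the same order~\cite{klst}. Hence at most $m$ direct powers of simple
groups have order $m$.
\item The multiplication tables of these groups can be produced in time $m^{O(1)}$. Apart from finitely
many, the simple groups have explicit generating permutations or matrices~\cite{carter}, and it suffices
to take the closure.
\end{itemize}

\subsection{Coverings}

Fix a spanning tree $T$ of $H$. Choose darts $d_1,\dots,d_r$, one from each edge outside $T$ and one
from each half-edge. An $r$-marked group $(\Gamma;g_1,\dots,g_r)$ is \emph{admissible} if $g_i^2=1$
whenever $d_i$ is a half-edge.

An admissible marked group defines \emph{voltages} by $\alpha(d_i)=g_i$, $\alpha(\lambda d_i)=g_i^{-1}$,
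and $\alpha(d)=1$ for the darts of $T$. Its \emph{derived graph} has vertices $\Gamma\times V(H)$ and
darts $\Gamma\times D(H)$, with
$$\iota(\gamma,d)=(\gamma,\iota d),\qquad\lambda(\gamma,d)=(\gamma\,\alpha(d),\lambda d).$$
The next lemma is classical~\cite{gt,mns}.

\begin{lemma}\label{lem:voltage}
A connected graph $G$ has a semiregular group isomorphic to $\Gamma$ with quotient $H$ if and only if
$G$ is isomorphic to the derived graph of an admissible marking of $\Gamma$.
\end{lemma}

\begin{proof}
Left multiplication is a semiregular action of $\Gamma$ on a derived graph, and its quotient is $H$.

Conversely, let $H=G/\Gamma$ and lift $T$ to a tree in $G$. This selects one vertex $\tilde v$ over
each vertex $v$ of $H$. Let $\tilde d$ be the dart over $d$ incident with a selected vertex. Define
$\alpha(d)\in\Gamma$ by $\lambda\tilde d=\alpha(d)\cdot\widetilde{\lambda d}$. Then
$\alpha(d)\alpha(\lambda d)=1$, and $\alpha=1$ on $T$. The map $(\gamma,d)\mapsto\gamma\tilde d$,
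$(\gamma,v)\mapsto\gamma\tilde v$ is an isomorphism from the derived graph to $G$. The voltages generate
$\Gamma$ because $G$ is connected.
\end{proof}

\heading{Isomorphism Tests.} We encode a graph $X$ by a simple graph $X^*$ on $V(X)\cup D(X)$. Each dart
$d$ is joined to $\iota d$, and also to $\lambda d$ if $\lambda d\ne d$. Three new leaves are attached to
each vertex of $V(X)$.

The elements of $V(X)$ are exactly the vertices of $X^*$ of degree at least three, and so $X\cong Y$ if
and only if $X^*\cong Y^*$. The maximum degree grows by three. For $t\ge4$, no $K_t$-minor is created.
We may therefore use the following results for our graphs.
\begin{itemize}
\item Isomorphism of graphs of maximum degree $\Delta$ can be tested in polynomial time for fixed
$\Delta$~\cite{luks}, and in time $n^{O((\log\Delta)^{c})}$ in general, for an absolute constant
$c$~\cite{gns}.
\item For fixed $t$, the existence of a $K_t$-minor~\cite{rs} and the isomorphism of graphs with no
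$K_t$-minor~\cite{ponomarenko} can both be tested in polynomial time.
\end{itemize}

\section{Listing Marked Groups}\label{sec:listing}

In this section, we prove the following statement, on which both algorithms rest.

\begin{proposition}\label{prop:listing}
Let $k\ge2$ and $r\ge1$.
\begin{enumerate}
\item[(a)] All $r$-marked groups of order $k$ can be listed, up to equivalence, in time
$k^{O(r\log k)}$.
\item[(b)] For fixed $\rho$, those of rank at most $\rho$ can be listed in time $k^{O(r)}$, where the
implied constant depends on $\rho$.
\end{enumerate}
\end{proposition}

\subsection{One Extension Step}

Let $\Gamma$ be a marked group and $M$ a minimal normal subgroup of order $m$. The quotient
$Q=\Gamma/M$ inherits a marking $(\bar g_1,\dots,\bar g_r)$. We call $\Gamma$ an \emph{extension} of $Q$
with \emph{kernel} $M$. Every non-trivial marked group is an extension of a smaller one.

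\heading{The Procedure.} The input is an $r$-marked group $Q$ of order $q$, an integer $m\ge2$, and an
integer $\rho\ge1$. Let $F$ be the free group on $x_1,\dots,x_r$, and let $N$ be the kernel of the
homomorphism $F\to Q$, $x_i\mapsto\bar g_i$.

We run through the direct powers $M$ of simple groups that have order $m$ and can be generated by $\rho$
elements. For each, we find a generating $\rho$-tuple by exhaustive search. We then list $\Aut(M)$ by
trying all images of this tuple, so $|\Aut(M)|\le m^\rho$. For each tuple
$(\varphi_1,\dots,\varphi_r)\in\Aut(M)^r$, we proceed according to the type of $M$.

\smallskip
\emph{Case 1: $M$ is non-abelian.} We generate the subgroup of $Q\times\Aut(M)$ marked by the pairs
$(\bar g_i,\varphi_i)$, stopping if it exceeds $qm$ elements. We output it if its order is $qm$.

\smallskip
\emph{Case 2: $M$ is an elementary abelian $p$-group.} We skip the tuple unless
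$\bar g_i\mapsto\varphi_i$ defines an action of $Q$ that makes $M$ a simple module. Both conditions are
checked directly from the tables. We then compute the $\F_p$-space
$$Z=\bigl\{\theta\in\Hom(N,M):\ \theta(x_iux_i^{-1})=\varphi_i(\theta(u))\text{ for all $u\in N$ and all $i$}\bigr\}.$$
For each non-zero $\theta\in Z$, we output $F/\ker\theta$, marked by the images of $x_1,\dots,x_r$.

\begin{lemma}\label{lem:step}
Every output is an $r$-marked group of order $qm$. Every extension of $Q$ whose kernel has order $m$ and
can be generated by $\rho$ elements is equivalent to an output. If all spaces $Z$ that occur have at most
$z\ge1$ elements, then there are at most $m^{r\rho+1}z$ outputs, and the running time is
$(rqm)^{O(1)}m^{O(r\rho)}z$.
\end{lemma}

\begin{proof}
In Case 1, the order of the output is checked explicitly. In Case 2, the image of a non-zero $\theta$ is
a non-zero submodule, hence all of $M$. Its kernel is normal in $F$, of index $qm$.

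Let $\Gamma$ be an extension of $Q$ with kernel $M$, and let $\varphi_i$ be conjugation by $g_i$ on $M$.
If $M$ is non-abelian, consider the homomorphism $\Gamma\to Q\times\Aut(M)$ given by projection and
conjugation. Its kernel is the center of $M$, which is trivial. So Case 1 outputs $\Gamma$. If $M$ is
abelian, it is a simple $Q$-module by minimality. The restriction of $F\to\Gamma$ to $N$ is a non-zero
element $\theta\in Z$, and $\Gamma=F/\ker\theta$. So Case 2 outputs $\Gamma$.

There are at most $m$ choices of $M$ and at most $m^{r\rho}$ tuples for each. It remains to implement
Case 2.

Take a spanning tree of the labeled Cayley graph of $Q$. For an arc $a$, let $u_a\in N$ be the word read
along the closed walk that goes from the identity to $a$ in the tree, traverses $a$, and returns in the
tree. The words $u_a$ of the at most $rq$ non-tree arcs form a free basis of $N$, and each has length at
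most $2q$. Any word in $N$ is expressed in this basis by tracing it in the graph.

Thus $\Hom(N,M)$ is the space of assignments of elements of $M$ to the basis. It suffices to impose the
equations defining $Z$ on basis elements. This gives a linear system over $\F_p$ of polynomial size.
Gaussian elimination yields a basis of $Z$, from which we list its elements.

Finally, the labeled Cayley graph of $F/\ker\theta$ has vertex set $M\times Q$. Each arc
$a:\gamma\to\gamma\bar g_i$ lifts to the arcs $(y,\gamma)\to(y+\theta(u_a),\gamma\bar g_i)$. So each
output is constructed in polynomial time.
\end{proof}

\subsection{The Size of the Solution Space}

The space $\Hom(N,M)$ may be exponentially large in $q$. The equivariant subspace $Z$ is much smaller.

\begin{lemma}\label{lem:solutions}
Each space $Z$ in Case 2 satisfies the following.
\begin{enumerate}
\item[(a)] $|Z|\le(qm)^{O(r\log(qm))}$.
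\item[(b)] If $Q$ has rank at most $\rho$, then $|Z|\le m^{r+\eta(\rho)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two non-zero elements of $Z$ give equivalent marked groups exactly when they have the same kernel.
They then differ by a module automorphism of $M$. Such an automorphism is determined by the image of one
non-zero element, since $M$ is simple. So $|Z|-1$ is at most $m$ times the number of $r$-marked groups of
order $qm$, and Theorem~\ref{thm:lubotzky} applies.

(b) Since $N$ acts trivially on $M$, we have $Z=H^1(N,M)^Q$. The inflation--restriction sequence
contains the exact segment
$$H^1(F,M)\longrightarrow Z\longrightarrow H^2(Q,M).$$
A $1$-cocycle on $F$ is determined by its values on $x_1,\dots,x_r$, so $|H^1(F,M)|\le m^r$.

Let $P$ be a Sylow $p$-subgroup of $Q$. Restriction embeds $H^2(Q,M)$ into $H^2(P,M)$. Write $m=p^f$. As
a $P$-module, $M$ has a composition series with $f$ factors, each isomorphic to the trivial module
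$\F_p$. The long exact cohomology sequence and~(\ref{eq:eta}) give
$$|H^2(P,M)|\le|H^2(P,\F_p)|^f\le m^{\eta(\rho)}.\qedhere$$
\end{proof}

\subsection{Iterating the Step}

\begin{proof}[Proof of Proposition~\ref{prop:listing}]
We compute a list $L(q)$ for each divisor $q$ of $k$, in increasing order. The list $L(1)$ contains the
trivial marked group. To get $L(q)$, we take each divisor $m\ge2$ of $q$, apply the procedure to $m$ and
each member of $L(q/m)$, and remove equivalent copies using the canonical form.

(a) Use $\rho=\lfloor\log k\rfloor$, which imposes no restriction on the kernels. By
Lemma~\ref{lem:step} and induction, $L(q)$ contains all $r$-marked groups of order $q$. By
Theorem~\ref{thm:lubotzky}, each list has $k^{O(r\log k)}$ members. By Lemmas~\ref{lem:step}
and~\ref{lem:solutions}a, each call of the procedure takes time $k^{O(r\log k)}$. The total is of the same
form.

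(b) Use the given $\rho$, and discard the outputs of rank greater than $\rho$. A group has rank at most
$\rho$ if and only if each subgroup generated by $\rho+1$ elements can be generated by $\rho$ elements.
So the test takes time $k^{O(\rho)}$.

If $\Gamma$ has rank at most $\rho$, then so have $M$ and $\Gamma/M$. Hence $L(q)$ contains exactly the
$r$-marked groups of order $q$ and rank at most $\rho$.

Put $b=r\rho+1+r+\eta(\rho)$. By Lemmas~\ref{lem:step} and~\ref{lem:solutions}b, a call with parameter $m$
has at most $m^b$ outputs. We claim that $|L(q)|\le q^{b+2}$. This holds for $q=1$, and by induction
$$|L(q)|\le\sum_{m\mid q,\ m\ge2}(q/m)^{b+2}\,m^b\le q^{b+2}\sum_{m\ge2}m^{-2}\le q^{b+2}.$$
For fixed $\rho$ we have $b=O(r)$. So there are $k^{O(r)}$ calls, each taking time $k^{O(r)}$.
\end{proof}

\section{Testing Regular Covering}

\subsection{General Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
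List the $r$-marked groups of order $k$, keep the admissible ones, and construct their derived graphs.
By Lemma~\ref{lem:voltage}, $G$ regularly covers $H$ if and only if it is isomorphic to one of them. By
Proposition~\ref{prop:listing}a, this takes time $n^{O(1)}k^{O(r\log k)}$.

For the other bound, list the $\lfloor\log k\rfloor$-marked groups of order $k$ in time
$k^{O(\log^2k)}$. Every group of order $k$ occurs among them. For each, try all $k^r$ tuples and keep
those that generate the group and are admissible.

If $H$ is fixed, then $r$ is constant, and all derived graphs have the same maximum degree as $H$. We
reject if $G$ has larger maximum degree. Otherwise, each of the $n^{O(\log n)}$ isomorphism tests takes
polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:afs}]
A polynomial-time reduction turns an input of size $n$ into polynomially many instances of size
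$n^{O(1)}$. By Theorem~\ref{thm:main}, these are solved in total time $2^{O(\log^2n)}$. For
{\sc 3-Sat}, this contradicts the Exponential Time Hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cayley}]
A graph is a Cayley graph if and only if some group of automorphisms acts regularly on its vertices.
Equivalently, it regularly covers a one-vertex graph. There are $\lfloor d/2\rfloor+1$ one-vertex graphs
with $d$ darts, and each has $r\le d$. We apply Theorem~\ref{thm:main} to each, performing the isomorphism
tests in time $n^{O(d)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
Guralnick~\cite{guralnick} and Lucchini~\cite{lucchini} proved that if every Sylow subgroup of a finite
group can be generated by $\mu$ elements, then the group can be generated by $\mu+1$ elements. Under our
assumption, this applies to every subgroup of a group of order $k$. So all groups of order $k$ have rank
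at most $\mu+1$, and we can use Proposition~\ref{prop:listing}b in the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Graphs with an Excluded Minor}

By Kostochka~\cite{kostochka} and Thomason~\cite{thomason}, there is an integer
$\rho(t)=O(t\sqrt{\log t})$ such that every simple graph with no $K_t$-minor has average degree at most
$\rho(t)$. This restricts both the covering group and the voltages.

\begin{lemma}\label{lem:contraction}
Let $G$ be connected with no $K_t$-minor, and let $\Gamma\le\Aut(G)$ be semiregular.
\begin{enumerate}
\item[(a)] If $G$ is represented as a derived graph over $G/\Gamma$, then the voltages take at most
$\rho(t)$ distinct values other than the identity.
\item[(b)] The group $\Gamma$ has rank at most $\rho(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S$ be the set of non-identity voltages. It is closed under inverses and generates $\Gamma$. The
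sets $\{\gamma\}\times V(G/\Gamma)$ partition the vertices of $G$, and each is connected by a copy of the
spanning tree. Contracting them yields a graph whose underlying simple graph is $\Cay(\Gamma,S)$. This
graph is $|S|$-regular and has no $K_t$-minor, so $|S|\le\rho(t)$.

(b) Every subgroup of $\Gamma$ is semiregular on $G$. By Lemma~\ref{lem:voltage} and part (a), it is
generated by at most $\rho(t)$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Put $\rho=\rho(t)$. Using Proposition~\ref{prop:listing}b, list all $\rho$-marked groups
$(\Gamma;s_1,\dots,s_\rho)$ of order $k$ and rank at most $\rho$. The number of generators is $\rho$, not
$r$. So the time is polynomial in $k$, with an exponent depending only on $t$.

For each listed group, try all $(\rho+1)^r$ tuples
$$(g_1,\dots,g_r)\in\{1,s_1,\dots,s_\rho\}^r.$$
If the tuple generates $\Gamma$ and is admissible, construct its derived graph. Discard that graph if it
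has a $K_t$-minor, and otherwise test whether it is isomorphic to $G$. Accept if some test succeeds.

By Lemma~\ref{lem:voltage}, every accepted instance is positive. Conversely, suppose that
$H\cong G/\Gamma$, and represent $G$ as a derived graph. By Lemma~\ref{lem:contraction}, $\Gamma$ has rank
at most $\rho$ and there are at most $\rho$ non-identity voltages. These voltages, padded with identities,
form a $\rho$-marking of $\Gamma$ that is equivalent to a listed one. Hence the algorithm constructs a
graph isomorphic to $G$.

Each candidate is processed in polynomial time for fixed $t$, and $(\rho+1)^r=2^{O(r\log t)}$.
\end{proof}

\section{One Graph with Many Covering Groups}

In this section, we prove Theorem~\ref{thm:many}. We define a group $\Gamma_B$ for each of the $2^{s^2}$
bilinear forms $B$ on $\F_2^s$. The form can be recovered from the labeled Cayley graph of $\Gamma_B$, but
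the unlabeled graph does not depend on it.

\subsection{The Groups}

Let $K=\F_2^{\Z_{3s}}$ have basis $e_i$, and let $W=\F_2^{\Z_s}$ have basis $f_j$. Indices in $W$ are read
modulo $s$. For $x\in K$ and $j\in\Z_{3s}$, let
$$x[j]=(x_j,x_{j+1},\dots,x_{j+s-1})\in\F_2^s$$
be the block of $x$ starting at $j$. Put
$$c_j(x,x')=B\bigl(x[j],x'[j+s]\bigr)+B\bigl(x[j+s],x'[j+2s]\bigr)+B\bigl(x[j+2s],x'[j]\bigr).$$
Since $c_{j+s}=c_j$, these forms are the coordinates of a bilinear map $c:K\times K\to W$. By bilinearity,
$$(x,y)(x',y')=\bigl(x+x',\ y+y'+c(x,x')\bigr)$$
defines a group $P_B$ on the set $K\times W$.

Let $\sigma$ be the simultaneous shift $e_i\mapsto e_{i+1}$, $f_j\mapsto f_{j+1}$. We have
$c_j(\sigma x,\sigma x')=c_{j-1}(x,x')$, so $\sigma$ is an automorphism of $P_B$. Define
$$\Gamma_B=P_B\rtimes\langle a\rangle,\qquad a^{3s}=1,\qquad apa^{-1}=\sigma(p)\quad\text{for }p\in P_B.$$
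This group has order $k=3s\cdot2^{4s}$.

Put $b=(e_0,0)$ and $w=(0,f_0)$. Since $e_0$ lies in only one of three consecutive blocks,
$c(e_0,e_0)=0$, and so $b^2=1$. The conjugates of $b$ and $w$ by powers of $a$ generate $P_B$. Hence
$(a,aw,b)$ is a marking of $\Gamma_B$. The five elements $b$, $a^{\pm1}$, $(aw)^{\pm1}$ are distinct and
different from the identity. Let $G_B$ be the Cayley graph they define. It is connected, simple and
$5$-regular.

\begin{lemma}\label{lem:distinct}
Distinct forms $B$ give inequivalent marked groups $(\Gamma_B;a,aw,b)$.
\end{lemma}

\begin{proof}
The elements $(e_i,0)=a^iba^{-i}$ and $(0,f_j)=a^jwa^{-j}$ are words in the marking that do not depend on
$B$. For $0\le i,j<s$, the commutator of $(e_i,0)$ and $(e_{s+j},0)$ equals
$$\bigl(0,\ c(e_i,e_{s+j})+c(e_{s+j},e_i)\bigr).$$
We have $c_0(e_{s+j},e_i)=0$, while $c_0(e_i,e_{s+j})$ is the $(i,j)$ entry of the matrix of $B$. So this
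entry is the coefficient of $f_0$ in the commutator, and it is determined by the marked group.
\end{proof}

\subsection{The Graph}

\begin{lemma}\label{lem:same}
All graphs $G_B$ are isomorphic.
\end{lemma}

\begin{proof}
Write the element $(x,y)a^i$ as $(x,y,i)$. Right multiplication by the generators acts as follows:
$$b:\ (x+e_i,\ y+c(x,e_i),\ i),\qquad a:\ (x,\ y,\ i+1),\qquad aw:\ (x,\ y+f_{i+1},\ i+1).$$

We change the coordinate $y$. For fixed $i$, the window $J_i=\{i-s+1,\dots,i\}\subseteq\Z_{3s}$ contains
one representative of each residue modulo $s$. Replace $(x,y,i)$ by $(x,\hat y,i)$, where
$$\hat y_j=y_j+B\bigl(x[j-s],x[j]\bigr)\qquad\text{for }j\in J_i.$$
This is a bijection of the vertex set.

Consider multiplication by $b$, and let $j\in J_i$. The position $i$ lies in the block starting at $j$,
and in neither of the blocks starting at $j\pm s$. Therefore $y_j$ changes by
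$$c_j(x,e_i)=B\bigl(x[j-s],e_i[j]\bigr).$$
The term $B(x[j-s],x[j])$ changes by the same amount. So $\hat y$ is unchanged.

Now consider multiplication by $a$ and by $aw$. The vector $x$ is unchanged, and $J_{i+1}$ differs from
$J_i$ only in the representative of the residue $i+1$. So all coordinates of $\hat y$ other than $i+1$ are
unchanged. The two generators give the two possible values of the remaining coordinate.

In the new coordinates, the edges of $G_B$ are therefore exactly
$$(x,\hat y,i)\sim(x+e_i,\hat y,i),\qquad
(x,\hat y,i)\sim(x,\hat y+\varepsilon f_{i+1},i+1)\quad\text{for }\varepsilon\in\{0,1\}.$$
This description does not involve $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Lemmas~\ref{lem:distinct} and~\ref{lem:same}, one graph is the Cayley graph of $2^{s^2}$ inequivalent
$3$-marked groups of order $k$. A group of order $k$ has at most $k^3$ markings, so at least
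$2^{s^2}/k^3$ isomorphism types occur. The asymptotic form follows from $\log k=(4+o(1))s$. In the
quotient $G_B/\Gamma_B$, the generators $a$ and $aw$ give two loops and $b$ gives a half-edge.
\end{proof}

\section{Concluding Remarks}

We have obtained the following results.
\begin{itemize}
\item For every fixed $H$, the problem \rcover\ is solvable in time $n^{O(\log n)}$. So it is not
{\sf NP}-hard unless {\sf NP} has quasipolynomial algorithms.
\item On every proper minor-closed class, it is fixed-parameter tractable in the cycle rank of $H$, with
single-exponential dependence on the parameter.
\item For a fixed $H$, the number of covering groups of one graph over $H$ is at most $n^{O(\log n)}$, and
this order of growth is attained.
\end{itemize}

\heading{Polynomial Time.} We have not decided whether \rcover\ is in {\sf P} for every fixed $H$.
Theorem~\ref{thm:many} is a lower bound for listing the covering groups, not for deciding whether one
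exists. It shows that a polynomial algorithm would have to treat many groups at once. In our example they
form a linear family, which suggests using linear algebra in place of enumeration.

\heading{Dependence on the Excluded Minor.} The exponent $c(t)$ in Theorem~\ref{thm:minor} grows with $t$,
and for planar graphs the base of the exponential factor is worse than in~\cite{fkkn_algo}. Is there an
algorithm running in time $f(t,r)\,n^{O(1)}$ with an absolute exponent?

\heading{Irregular Covers.} Our arguments use the covering group throughout. They say nothing about
irregular covers, and in particular nothing about Negami's planar cover conjecture~\cite{negami}.

\end{document}
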